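\documentclass[12pt]{article}
\usepackage{amssymb, amsfonts, amsmath, latexsym}
\def\ra{\rangle}
\def\la{\langle}
\def\C{\mathbb{C}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\ot{\otimes}
\newcommand{\head}[1]{\medskip{\bf #1}\quad}

\begin{document}

\title{The degree condition and the complexity of tripartite
separability of density matrices of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The laplacian of a graph whose vertices form a grid is, after
normalization, a multipartite quantum state. Wang and Wang, Electron.
J. Combin. {\bf 14} (2007) R40, state that the degree condition
characterizes tripartite separability for nearest point graphs. We show
that this fails on the $2\times2\times3$ grid, and prove it under an
additional local inequality. Among all grids with at least three sides,
the degree condition characterizes separability only on the
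$2\times2\times2$ grid. Then we prove that tripartite separability of
weighted nearest point graphs satisfying the degree condition is
NP-hard. We also prove NP-hardness for simple graphs and two parties,
which answers a question of Hildebrand, Mancini and Severini.
\end{abstract}

\section{Introduction}

\quad Entangled states are a basic resource of quantum information, so
one wants to recognize them from their density matrices. The partial
transpose\textsuperscript{\cite{peres}} and the
range\textsuperscript{\cite{horo}} of a density matrix give useful
tests, but the general problem is
NP-hard\textsuperscript{\cite{gurvits,gharibian}}, and it remains so for
diagonal symmetric states\textsuperscript{\cite{yu,tura}}. This
motivates the search for families of states with a simple exact test.

Density matrices of graphs were introduced in \cite{sam1}. Braunstein
{\it et al.}\textsuperscript{\cite{sam2}} found the degree condition and
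showed that it decides bipartite separability of nearest point graphs.
Wu\textsuperscript{\cite{wu}} extended this to all block tridiagonal
laplacians. Hildebrand {\it et al.}\textsuperscript{\cite{roland}}
identified the degree condition with positivity of the partial
transpose, and gave an entangled state in $\C^3\ot\C^3$ which satisfies
it. Wang and Wang\textsuperscript{\cite{wang}} stated that the degree
condition is sufficient and necessary for tripartite separability of
nearest point graphs, and Xie {\it et al.}\textsuperscript{\cite{xie}}
proposed an $N$-partite version. Other classes of multipartite separable
states of graphs appear in \cite{wu2,zhao}. Lockhart {\it et
al.}\textsuperscript{\cite{lgs}} constructed bound entangled examples
for two and three parties, using edges that join distant points. Whether
separability of density matrices of graphs is computationally hard was
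asked in \cite{roland}, and again in \cite{ls,lgs}. To our knowledge
this question has remained open.

There are two further sections. In section 2 we prove a corrected form
of the theorem of \cite{wang} (Theorem 1). We show that the original
statement is false, and determine all grids on which the degree
condition is sufficient (Theorem 2). In section 3 we show that for
weighted nearest point graphs no efficient condition can replace it,
unless P${}={}$NP (Theorem 3). Finally we prove NP-hardness for simple
graphs (Theorem 4). Both reductions are many-one reductions from
3-colouring. They concern exact separability, in contrast with the
constant-accuracy problem studied in \cite{malavolta}.

\section{The tripartite entanglement properties of nearest point graphs}

\quad An $n_1\times\cdots\times n_N$ {\it grid} is a product of $N$ sets
of consecutive integers, of sizes $n_i\geq2$. Its points label the
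standard basis of $\C^{n_1}\ot\cdots\ot\C^{n_N}$. A {\it weighted graph}
$G$ on the grid is given by a nonzero symmetric matrix $M(G)=(w_{xy})$
with nonnegative entries and zero diagonal. It is {\it simple} if every
weight is 0 or 1. Let $\Delta(G)$ be the diagonal matrix of the row sums
of $M(G)$, and put
$$L(G)=\Delta(G)-M(G),\qquad \rho(G)=L(G)/\tr L(G).$$
Thus a nonzero real symmetric matrix is a laplacian exactly when its row
sums vanish and its off-diagonal entries are nonpositive. We call $G$ a
{\it nearest point graph} if the ends of each edge differ by at most 1
in each coordinate. For $N=3$ this means that the edges have length $1$,
$\sqrt2$ or $\sqrt3$.

We write $P[\psi]=|\psi\ra\la\psi|$, without normalizing $\psi$, and $e$
for an all-ones vector. The Pauli matrices are $X,Y,Z$, and a word such
as $XXZ$ denotes a tensor product. We write $I_i,X_i,Y_i$ for $I,X,Y$
acting on the span of $|i\ra,|i+1\ra$ and extended by zero.

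\head{Definition 1} A matrix is {\it separable} if it is a finite sum of
matrices $P[a_1\ot\cdots\ot a_N]$. A state which is not separable is
{\it entangled}.

\medskip
Separable matrices form a closed convex cone. It is preserved by the
{\it local maps} $\sigma\mapsto V\sigma V^*$, where
$V=V_1\ot\cdots\ot V_N$. Normalization plays no role, so we work with
$L(G)$. The matrices $II\pm XX$, $II\pm YY$ and $III-XXX$ are separable,
since they are positive semidefinite and diagonal in a product basis.

\head{Definition 2} For a set $S$ of parties, $G^{\Gamma_S}$ is the
graph whose adjacency matrix is the partial transpose $M(G)^{T_S}$. The
{\it degree condition} is that $\Delta(G^{\Gamma_S})=\Delta(G)$ for all
$S$. Equivalently, $L(G)^{T_S}e=0$ for all $S$.

\medskip
Complementary sets give the same graph. So for three parties $A,B,C$
this is the condition
$\Delta(G)=\Delta(G^{\Gamma_A})=\Delta(G^{\Gamma_B})
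=\Delta(G^{\Gamma_C})$ of \cite{wang}. It is necessary for
separability\textsuperscript{\cite{sam2,roland}}: if $L=L(G)$ is
separable, then $L^{T_S}$ is positive semidefinite and
$e^TL^{T_S}e=e^TLe=0$.

Our first lemma is a standard average over phases. For points $x\neq y$,
let $\Pi_{xy}$ be the diagonal projector onto the box
$\{x_1,y_1\}\times\cdots\times\{x_N,y_N\}$.

\head{Lemma 1} If $|z|\leq1$, then
$\Pi_{xy}+z|x\ra\la y|+\bar z|y\ra\la x|$ is separable.

\head{Proof.} By convexity we may assume $|z|=1$. Put $a_i=|x_i\ra$ if
$x_i=y_i$, and $a_i=|x_i\ra+t_i|y_i\ra$ otherwise. Choose the $t_i$
uniformly on the unit circle subject to $\prod t_i=\bar z$. A monomial
$\prod t_i^{k_i}$ has mean zero unless all $k_i$ are equal. Hence the
mean of $P[a_1\ot\cdots\ot a_N]$ is the given matrix. $\Box$

\medskip
Now let $G$ be a nearest point graph on an $m\times p\times q$ grid.
Label the corners of a unit cube by $\{0,1\}^3$. The adjacency matrix of
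its four body diagonals can be written uniquely as
$b\,XXX+c_1XYY+c_2YXY+c_3YYX$, where
\begin{equation}\label{weights}
\begin{array}{ll}
w_{000,111}=b-c_1-c_2-c_3,\quad & w_{100,011}=b-c_1+c_2+c_3,\\[1mm]
w_{010,101}=b+c_1-c_2+c_3, & w_{001,110}=b+c_1+c_2-c_3.
\end{array}
\end{equation}
Similarly, the two diagonals of a unit square $F$ have adjacency matrix
$a_FXX+\varphi_FYY$. Their weights are $a_F\pm\varphi_F$, so
$a_F\geq|\varphi_F|$. If $F$ is perpendicular to the $r$-th axis, let
$c_F,c'_F$ be the coefficients $c_r$ of the two unit cubes containing
$F$. If $F$ is on the boundary, the missing cube has coefficient 0.

\head{Lemma 2} $G$ satisfies the degree condition if and only if
$\varphi_F+c_F+c'_F=0$ for every unit square $F$.

\head{Proof.} Write $M(G)=M_0+M_1+M_2+M_3$. Here $M_0$ collects the
terms without $Y$, and $M_r$ $(r\geq1)$ those with $Y$ in the two places
other than $r$. Transposing the first party changes the signs of $M_2$
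and $M_3$ only, and similarly for the other parties. So the degree
condition reads
$$(M_2+M_3)e=(M_1+M_3)e=(M_1+M_2)e=0,$$
that is, $M_1e=M_2e=M_3e=0$. We have
$M_3=\sum_{i,j}Y_i\ot Y_j\ot B_{ij}$ for certain tridiagonal matrices
$B_{ij}$. The vectors $Y_ie$ are linearly independent, so $M_3e=0$ if
and only if all $B_{ij}e=0$. The $k$-th entry of $B_{ij}e$ is
$\varphi_F+c_F+c'_F$ for $F=\{i,i+1\}\times\{j,j+1\}\times\{k\}$. The
matrices $M_1,M_2$ are treated in the same way. $\Box$

\head{Lemma 3} If the four numbers in (\ref{weights}) are nonnegative,
then the following three-qubit matrix is separable:
\begin{align*}
\Lambda(b;c_1,c_2,c_3)={}&b(III-XXX)+|c_1|(III-IXX)+|c_2|(III-XIX)\\
&+|c_3|(III-XXI)+c_1(I-X)YY\\
&+c_2Y(I-X)Y+c_3YY(I-X).
\end{align*}

\head{Proof.} The matrix $\Lambda(1;0,0,0)$ is separable. So is
$$\Lambda(1;0,0,\pm1)=(II-XX)\ot(I+X)+(II\pm YY)\ot(I-X),$$
and so are its images under permutations of the qubits.

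Next consider $T=\Lambda(1;-1,-1,-1)$. Let $|x|$ be the number of ones
in $x$. The diagonal entries of $T$ are 4, the entries between $000$ and
$111$ are $-4$, and the entries between distinct $x,y$ with $|x|=|y|$
are $-2$. All others vanish. Let $(t_1,t_2,t_3)$ be a uniformly random
ordering of the three roots of $t^3=-1$. The $(x,y)$ entry of
$P[\bigotimes_i(|0\ra+t_i|1\ra)]$ is $\prod t_i^{x_i-y_i}$. Multiplying
all $t_i$ by a cube root of unity preserves the distribution, so this
entry has mean zero unless $|x|\equiv|y|\pmod3$. Also $t_1t_2t_3=-1$,
and $t_i\bar t_j$ has mean $-1/2$ for $i\neq j$. Hence the mean matrix
is $T/4$, and $T$ is separable.

Conjugating one qubit by $X$ changes the signs of two of the $c_r$ and
permutes the numbers (\ref{weights}). So we may assume that all
$c_r\geq0$ or all $c_r\leq0$. On each of these regions $\Lambda$ is
linear in $(b;c_1,c_2,c_3)$. In the first case $\Lambda$ equals
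$$c_1\Lambda(1;1,0,0)+c_2\Lambda(1;0,1,0)+c_3\Lambda(1;0,0,1)
+w_{000,111}\Lambda(1;0,0,0).$$
In the second case we may assume that $|c_1|$ is the smallest of the
$|c_r|$. Then $\Lambda$ equals
$$|c_1|T+(c_1-c_2)\Lambda(1;0,-1,0)+(c_1-c_3)\Lambda(1;0,0,-1)
+w_{100,011}\Lambda(1;0,0,0).$$
In both cases all coefficients are nonnegative. $\Box$

\head{Theorem 1} Let $G$ be a weighted nearest point graph on an
$m\times p\times q$ grid, such that
\begin{equation}\label{face}
a_F\geq|c_F|+|c'_F|
\end{equation}
for every unit square $F$ with $c_Fc'_F<0$. Then $\rho(G)$ is tripartite
separable if and only if $G$ satisfies the degree condition.

\head{Proof.} Only sufficiency remains to be shown. If $c_Fc'_F\geq0$,
then Lemma 2 gives $a_F\geq|\varphi_F|=|c_F|+|c'_F|$. So (\ref{face})
holds for every $F$.

The matrix $\Lambda(b;c_1,c_2,c_3)$ of a unit cube is the laplacian of
its body diagonals together with face diagonals. The latter have
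parameters $a=|c_r|$ and $\varphi=-c_r$ on each of the two faces
perpendicular to the $r$-th axis. Subtract these matrices from $L(G)$
for all unit cubes. By Lemma 2, both diagonals of each square $F$ are
left with the same weight $a_F-|c_F|-|c'_F|\geq0$. They contribute a
nonnegative multiple of $II-XX$, tensored with a basis projector. Each
edge of length 1 contributes a product state. The result follows from
Lemma 3. $\Box$

\head{Corollary 1} The degree condition is sufficient and necessary for
tripartite separability of all weighted graphs on the $2\times2\times2$
grid. The same is true for weighted nearest point graphs with no edge of
length $\sqrt3$, and for those with no edge of length $\sqrt2$.

\head{Proof.} On the $2\times2\times2$ grid every graph is a nearest
point graph and every square is on the boundary. If there is no edge of
length $\sqrt3$, all $c_F$ vanish. If there is no edge of length
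$\sqrt2$, the degree condition gives $c_F+c'_F=0$ for all $F$. Starting
from the boundary, we find again that all $c_F$ vanish. $\Box$

\medskip
We now show that the extra hypothesis of Theorem 1 cannot be dropped.
Put $\Phi=|00\ra\la11|+|11\ra\la00|$ and
$\Psi=|01\ra\la10|+|10\ra\la01|$.

\head{Lemma 4} Let $R,R'$ be symmetric $q\times q$ permutation matrices,
and let $M(G)=\Phi\ot R+\Psi\ot R'$ on the $2\times2\times q$ grid. Then
$G$ satisfies the degree condition. If $RR'\neq R'R$, then $\rho(G)$ is
tripartite entangled.

\head{Proof.} A partial transpose either fixes $M(G)$ or exchanges
$\Phi$ and $\Psi$. So $G$ and all its partial transposes are perfect
matchings, which gives the degree condition.

We use the range criterion\textsuperscript{\cite{horo}}. Suppose that
$L(G)=I-M(G)$ is a sum of matrices $P[\psi]$ with
$\psi=a\ot b\ot c\neq0$. Each $\psi$ lies in the range of $L(G)$. Since
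$M(G)^2=I$, this means $M(G)\psi=-\psi$. In particular,
$$a_1b_1Rc=-a_0b_0c,\qquad a_1b_0R'c=-a_0b_1c.$$
If one of $a_1,b_0,b_1$ were zero, these equations would give $\psi=0$.
Thus $c$ is a common eigenvector of $R$ and $R'$. The partial trace of
$L(G)$ over the two qubits is $4I$, so the vectors $c$ span $\C^q$.
Therefore $RR'=R'R$. $\Box$

\head{Theorem 2} For an $n_1\times\cdots\times n_N$ grid with $N\geq3$,
the following are equivalent:
\begin{itemize}
\item[(i)] the grid is $2\times2\times2$;
\item[(ii)] every weighted graph satisfying the degree condition has a
separable density matrix;
\item[(iii)] every simple nearest point graph satisfying the degree
condition has a separable density matrix.
\end{itemize}

\head{Proof.} Corollary 1 shows that (i) implies (ii), and (ii) implies
(iii). Every other grid contains, up to the order of its sides, a
$2\times2\times3$ or a $2\times2\times2\times2$ subgrid. Adding isolated
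vertices preserves both entanglement and the degree condition. So it
suffices to refute (iii) on these two grids.

On the first, apply Lemma 4 to the transpositions $R=(0\ 1)$ and
$R'=(1\ 2)$. They are tridiagonal and do not commute.

On the second, take $q=4$, $R=X\ot I$ and
$R'=|0\ra\la0|\ot I+|1\ra\la1|\ot X$. Both matrices are invariant under
transposition of either qubit. So all partial transposes of $G$, as a
graph on four qubits, are again perfect matchings. Since $RR'\neq R'R$,
the state is entangled even when the last two qubits are regarded as one
party. $\Box$

\head{Example} The first graph in this proof has the six edges
$$\begin{array}{lll}
\{010,100\},&\{000,111\},&\{001,110\},\\
\{002,112\},&\{011,102\},&\{012,101\}.
\end{array}$$
It is a counterexample to Theorem 4 and Corollary 1 of \cite{wang}. Its
two cubes have $c_3=-1/2$ and $c_3=1/2$, while their common face has no
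diagonal, so (\ref{face}) fails. The proof in \cite{wang} assumes that
the edges of length less than $\sqrt3$ satisfy the degree condition by
themselves. The edges $\{010,100\}$ and $\{002,112\}$ do not.

\head{Remark} Wu\textsuperscript{\cite{wu}} proved that a bipartite
laplacian whose $(ij,kl)$ entries vanish for $|i-k|>1$ is separable if
and only if its partial transpose has zero row sums. Hence, for
tripartite nearest point graphs, the degree condition is equivalent to
separability across each of the cuts $A|BC$, $B|AC$ and $C|AB$. As is
known from \cite{upb}, this is in general weaker than tripartite
separability.

\section{The complexity of tripartite separability}

\quad We first encode 3-colouring in a bipartite matrix $\sigma$ with
entries only between neighbouring points. Then we embed $\sigma$ in the
laplacian of a tripartite nearest point graph.

Let $H$ be a simple graph on $\{1,\dots,n\}$ whose edge set is
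partitioned into triangles. Deciding 3-colourability of graphs is
NP-complete\textsuperscript{\cite{gj}}. It remains so for such $H$,
since we can add for each edge a new vertex adjacent to both its ends.
By adding isolated vertices we may assume that $n$ exceeds a suitable
absolute constant. We shall represent colours by complex numbers $x_v$
of modulus 1, prescribing the mean of ${\rm Re}\,x_u\bar x_v$ on the
edges. E.-Nagy {\it et al.}\textsuperscript{\cite{nagy}} proved
NP-hardness for constraints of this kind, also by placing a triangle on
each edge. Our task is to impose such constraints through separability.

Put $d=2n$, $\delta=n^{-21}$, $v^-=2v-1$ and $v^+=2v$. On
$\C^d\ot\C^d$, with indices $1,\dots,d$, define
\begin{align*}
E_{uv}&=|u^+,v^-\ra\la u^-,v^+|+|u^-,v^+\ra\la u^+,v^-|
&&(1\leq u,v\leq n),\\
F_v&=|2v,2v\ra\la2v+1,2v+1|+|2v+1,2v+1\ra\la2v,2v|
&&(1\leq v<n).
\end{align*}
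The {\it cells} $\{u^-,u^+\}\times\{v^-,v^+\}$ partition the $d\times d$
grid. The cell $(u,v)$ is {\it free} if $u\neq v$ and $u,v$ are not
adjacent in $H$. In a free cell we call two points {\it heavy}: the
points $(u^-,v^\pm)$ if $u<v$, and the points $(u^+,v^\pm)$ if $u>v$.
Note that no point $(i,j)$ with $|i-j|\leq1$ is heavy. Let $\Pi$ be the
diagonal projector onto the heavy points.

\head{Definition 3} For real $\theta$ put
$$\sigma(\theta)=(1+\delta)I+\delta^{-1}\Pi+\sum_vF_v+\sum_vE_{vv}
+\theta\sum_{u\sim v}E_{uv},$$
where the last sum runs over ordered pairs of adjacent vertices of $H$.
We write $\sigma=\sigma(-1/2)$.

\head{Lemma 5} The matrix $\sigma(1/2)$ is separable. If $H$ is
3-colourable, then $\sigma$ is separable.

\head{Proof.} Fix $x_1,\dots,x_n$ of modulus 1. Let
$t,s_1,\dots,s_{n-1}$ be independent and uniform on the unit circle.
Define $a,b\in\C^d$ by $a_1=b_1=1$ and
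$$a_{2v}=tx_va_{2v-1},\quad b_{2v}=tx_vb_{2v-1},\quad
a_{2v+1}=s_va_{2v},\quad b_{2v+1}=\bar s_vb_{2v}.$$
The $(ij,kl)$ entry of $P[a\ot b]$ has nonzero mean only if $a_ib_j$ and
$a_kb_l$ contain the same powers of $t$ and of each $s_v$.

The powers of the $s_v$ all vanish on the diagonal cells $(u,u)$, and
they determine the cell otherwise. The power of $t$ in $a_ib_j$ is
$\lfloor i/2\rfloor+\lfloor j/2\rfloor$. So the only pairs of distinct
points with equal powers are $\{(u^+,v^-),(u^-,v^+)\}$ and
$\{(2v,2v),(2v+1,2v+1)\}$. The corresponding entries are $x_u\bar x_v$
and 1. Averaging also over $x$ and $\bar x$, we see that
\begin{equation}\label{mean}
I+\sum_vF_v+\sum_{u,v}\theta_{uv}E_{uv}
\end{equation}
is separable for $\theta_{uv}={\rm Re}\,x_u\bar x_v$. By convexity, it
is separable when $\theta_{uv}$ is the mean of ${\rm Re}\,x_u\bar x_v$
for a random $x$.

Suppose that $\theta_{uv}=\theta$ on all edges of $H$. Then
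$\sigma(\theta)$ minus (\ref{mean}) equals
$$\delta I+\delta^{-1}\Pi-\sum_{(u,v)\ {\rm free}}\theta_{uv}E_{uv}.$$
This matrix is separable. Indeed, apply Lemma 1 to each free cell, and
rescale the two basis vectors of the first party by $\delta^{-1/2}$ and
$\delta^{1/2}$. This gives $\delta^{-1}$ at the heavy points and
$\delta$ at the other two, and leaves $-\theta_{uv}E_{uv}$ unchanged.
What remains is a nonnegative diagonal matrix.

For $\theta=1/2$, take all $x_v=1$ with probability $1/2$, and take the
$x_v$ independent and uniform otherwise. For $\theta=-1/2$, take a
proper colouring by the cube roots of unity. $\Box$

\head{Lemma 6} If $\sigma+\delta I$ is separable, then $H$ is
3-colourable.

\head{Proof.} Write $\sigma+\delta I$ as a sum of matrices $P[a\ot b]$.
For each term and each $1\leq i<d$ put
$$\begin{array}{lll}
\alpha_i=a_{i+1}b_i-a_ib_{i+1},&
\beta_i=a_{i+1}\bar b_{i+1}-a_i\bar b_i&\quad(i\ \hbox{odd}),\\[1mm]
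\alpha_i=a_{i+1}\bar b_i-a_i\bar b_{i+1},&
\beta_i=a_{i+1}b_{i+1}-a_ib_i&\quad(i\ \hbox{even}),
\end{array}$$
$$Q=\sum_i\big(|\alpha_i|^2+|\beta_i|^2\big),\qquad
R=\sum_{u\sim v,\ u<v}|a_{u^+}b_{v^-}+a_{u^-}b_{v^+}|^2.$$
The sum of $a_ib_j\bar a_k\bar b_l$ over all terms is the $(ij,kl)$
entry of $\sigma+\delta I$. No heavy point occurs in $Q$ or $R$.
Therefore each $|\alpha_i|^2$ and each $|\beta_i|^2$ sums to
$2(1+2\delta)-2=4\delta$, and each summand of $R$ sums to $1+4\delta$.

Let $h\leq n^2/2$ be the number of edges of $H$. The sum of $n^{16}Q+R$
over all terms is at most
$$16n^{17}\delta+h+4h\delta\leq h+17n^{-4},$$
while the sum of $|a_1b_1|^2$ is at least 1. So some term has
$a_1b_1\neq0$ and $n^{16}Q+R\leq(h+17n^{-4})|a_1b_1|^2$. Rescale it so
that $a_1=b_1=1$. Then
\begin{equation}\label{small}
|\alpha_i|,\ |\beta_i|\leq n^{-7},\qquad R\leq h+17n^{-4}.
\end{equation}

Below, all implied constants are absolute. Put $p_i=|a_ib_i|$. Since
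$|p_{i+1}-p_i|\leq|\beta_i|$, we have $p_i=1+O(n^{-6})$. Put
$r_i=|a_i|/|b_i|$. Then
$$|\alpha_i|\geq\sqrt{p_ip_{i+1}}\,
\Big|\sqrt{r_{i+1}/r_i}-\sqrt{r_i/r_{i+1}}\Big|
\geq\sqrt{p_ip_{i+1}}\,|\log(r_{i+1}/r_i)|.$$
Hence $\log r_i=O(n^{-6})$, and all $|a_i|,|b_i|$ are $1+O(n^{-6})$.

Let $x_v$ be the number of modulus 1 with the same argument as
$a_{v^+}/a_{v^-}$. Since $|\alpha_{2v-1}|\leq n^{-7}$, both
$a_{v^+}/a_{v^-}$ and $b_{v^+}/b_{v^-}$ are $x_v+O(n^{-6})$. Summing
over the triangles of the partition, we obtain
$$R=\sum_{u\sim v,\ u<v}|x_u+x_v|^2+O(n^{-4})
=h+\sum_{\{u,v,w\}}|x_u+x_v+x_w|^2+O(n^{-4}).$$
By (\ref{small}), $|x_u+x_v+x_w|=O(n^{-2})$ for each triangle. So for
every edge $\{u,v\}$ we have $|x_u+x_v|=1+O(n^{-2})$, and the angle
between $x_u$ and $x_v$ is $2\pi/3+O(n^{-2})$.

The $n$ arguments of the $x_v$, taken modulo $2\pi/3$, leave a gap of
length at least $2\pi/(3n)$. So after a common rotation every $x_v$
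makes an angle of at least $\pi/(3n)$ with every cube root of unity.
These roots cut the circle into three arcs, and we colour $v$ by the arc
containing $x_v$. Vertices of the same colour make an angle of at most
$2\pi/3-2\pi/(3n)$. For large $n$ they are therefore not adjacent.
$\Box$

\medskip
The matrix $\sigma$ is not a laplacian. To embed it in one, we use a
graph on the $2\times2\times3$ grid whose state is separable but lies on
the boundary of the separable states. Let $f=(1,0,-1)^T$,
$g=(1,-2,1)^T$, $J=ee^T$, and
$$D=\frac{ff^T+gg^T}2=\begin{pmatrix}1&-1&0\\-1&2&-1\\0&-1&1
\end{pmatrix},\quad
D'=\frac{fg^T+gf^T}2=\begin{pmatrix}1&-1&0\\-1&0&1\\0&1&-1
\end{pmatrix},$$
$$J'=J+ff^T=\begin{pmatrix}2&1&0\\1&1&1\\0&1&2\end{pmatrix}.$$
Define the separable matrix
\begin{equation}\label{tau}
\begin{split}
\tau={}&(II-XX)\ot(20J+15ff^T)+5(II+XX)\ot gg^T\\
&+(II+YY)\ot P[2g+3f]+(II-YY)\ot P[2g-3f].
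\end{split}
\end{equation}
Using $I=J/3+ff^T/2+gg^T/6$, we find
$$\tau=II\ot(60I+6D)-XX\ot(60I-30D)+24\,YY\ot D'.$$
The matrix $60I-30D$ is 30 times the entrywise absolute value of $D'$,
and $De=D'e=0$. So $\tau$ is the laplacian of a nearest point graph
satisfying the degree condition. Its edges parallel to the third axis
have weight 6.

Let $U:\C^3\to\C^2$ be given by $Ue=0$, $Ug=3|0\ra$, $Uf=2|1\ra$. A hat
denotes the result of applying the local map $U$ to the third party. Put
$\Theta_0=P[|00\ra]$, $\Theta_1=P[|11\ra]$, and
$$W_O=III-XXZ-YYX-ZZO\qquad(O=I\ \hbox{or}\ O=-Z).$$

\head{Lemma 7} (a) For qubit states $\rho_1,\rho_2,\rho_3$ we have
$\tr W_O(\rho_1\ot\rho_2\ot\rho_3)\geq0$. Equality forces $\rho_1$ and
$\rho_2$ to be pure.

(b) $\tr W_O\hat\tau=0$, and $\tr W_O(\Theta_s\ot B)=\tr(I-O)B$ for
$s=0,1$ and every $2\times2$ matrix $B$.

(c) For $0<\varepsilon\leq1$ and $-1\leq\lambda\leq1$, the following
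matrices are separable:
$$\varepsilon^{-1}(II\pm XX)+\frac\lambda2(\Theta_0-\Theta_1)
+\frac\varepsilon2(\Theta_0+\Theta_1).$$

\head{Proof.} (a) Let $\alpha,\beta$ be the Bloch vectors of
$\rho_1,\rho_2$. The trace is at least
$1-\sum_k|\alpha_k\beta_k|\geq1-\|\alpha\|\,\|\beta\|\geq0$.

(b) By (\ref{tau}),
$$\hat\tau=60(II-XX)\ot|1\ra\la1|+45(II+XX)\ot|0\ra\la0|+72(III+YYX).$$
Each of the three terms has zero trace against $W_O$. The second formula
holds because $II,XX,YY,ZZ$ have expectations $1,0,0,1$ in $\Theta_s$.

(c) Put $z=\varepsilon\lambda$. The mean of the product matrices
$(I+xX+zZ)\ot(I\pm xX+zZ)$ over $x=\sqrt{1-z^2}$ and $x=-\sqrt{1-z^2}$
is
$$(1-z^2)(II\pm XX)+2z(\Theta_0-\Theta_1)+2z^2(\Theta_0+\Theta_1).$$
Now add $(3+z^2)(II\pm XX)+2(\varepsilon^2-z^2)(\Theta_0+\Theta_1)$ and
divide by $4\varepsilon$. $\Box$

\head{Theorem 3} It is NP-hard to decide whether $\rho(G)$ is tripartite
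separable, for weighted nearest point graphs $G$ on $m\times m\times3$
grids which satisfy the degree condition and have integer weights
bounded by a fixed polynomial in $m$.

\head{Proof.} Put $\sigma_0=\sum_vF_v$ and $\sigma_1=\sigma-\sigma_0$.
For $s=0,1$ let
$$N_s=\sum_{\substack{1\leq i,j<d\\ i\equiv j\equiv s\ ({\rm mod}\ 2)}}
(I_i\ot I_j-X_i\ot X_j).$$
The squares $\{i,i+1\}\times\{j,j+1\}$ occurring in $N_s$ are pairwise
disjoint. The off-diagonal entries of $\sigma_s$ have modulus at most 1
and lie on the diagonals of these squares. With $K=d^2/\delta$, define
on $(\C^d\ot\C^d)\ot(\C^2\ot\C^2)\ot\C^3$ the matrix
$$L=K\,I\ot\tau+\sum_{s=0}^1\Big(2N_s\ot\Theta_s\ot J'
+\big(\sigma_s+\tfrac\delta2I\big)\ot\Theta_s\ot D\Big).$$
Party $A$ holds the first $\C^d$ and the first qubit. Party $B$ holds
the second $\C^d$ and the second qubit, and party $C$ holds $\C^3$. For
$A$ and for $B$ we order the basis vectors $|i,s\ra$ as
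$$|1,0\ra,\ |1,1\ra,\ |2,1\ra,\ |2,0\ra,\ |3,0\ra,\ |3,1\ra,\ \dots$$
Thus $|i,0\ra$ and $|i,1\ra$ are neighbours, and so are $|i,s\ra$ and
$|i+1,s\ra$ when $i\equiv s\pmod2$. The grid is $2d\times2d\times3$.

\smallskip
{\it The matrix $L$ is a laplacian.} Since $D$ and $J'$ are tridiagonal,
all off-diagonal entries of $L$ join nearest points. They are those of
$K\,I\ot\tau$, with two exceptions. If $x,y$ are opposite corners of a
square of $N_s$, the entry between $(x,ss,k)$ and $(y,ss,k')$ is
$$-2J'_{kk'}+(\sigma_s)_{xy}D_{kk'}\leq0,$$
because $|D_{kk'}|\leq2J'_{kk'}$. The entry between $(x,ss,k)$ and
$(x,ss,k+1)$ is
$$-6K+2(N_s)_{xx}-(\sigma_s)_{xx}-\delta/2\leq-6K+2<0.$$
The matrices $\tau$, $N_s$, $D$ and all their partial transposes
annihilate $e$. Hence $L^{T_S}e=0$ for every $S$, including the empty
set. So $(2/\delta)L=L(G)$ for a nearest point graph $G$ satisfying the
degree condition. Its weights are integers bounded by a polynomial in
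$n$, and it is computable from $H$ in polynomial time.

\smallskip
{\it If $H$ is 3-colourable, then $L$ is separable.} By Lemma 5,
$\sigma\ot\Theta_1\ot D$ is separable. So are the matrices
$N_s\ot\Theta_s\ot J'$ and, by (\ref{tau}),
$$\tau-\tfrac12(II+XX)\ot gg^T-\tfrac12(II-XX)\ot ff^T.$$
Subtract from $L$ the first of these, twice the second for $s=0,1$, and
$K\,I$ tensored with the third. What remains is
$\frac12(T_+\ot gg^T+T_-\ot ff^T)$, where
$$T_\pm=K\,I\ot(II\pm XX)+\sigma_0\ot(\Theta_0-\Theta_1)
+\tfrac\delta2I\ot(\Theta_0+\Theta_1).$$
Since $F_v=\frac12(X_{2v}\ot X_{2v}-Y_{2v}\ot Y_{2v})$, we can write
$\sigma_0=\frac12\sum_{r=1}^dA_r\ot B_r$ with Hermitian $A_r,B_r$ of
norm at most 1, allowing zero terms. With $\varepsilon=\delta/d$, the
matrix $T_\pm$ is the sum over $r$ of
$$\varepsilon^{-1}I\ot(II\pm XX)
+\tfrac12A_r\ot B_r\ot(\Theta_0-\Theta_1)
+\tfrac\varepsilon2I\ot(\Theta_0+\Theta_1).$$
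In a product of eigenbases of $A_r$ and $B_r$ this matrix is block
diagonal, and its blocks are those of Lemma 7(c). So $T_\pm$ is
separable between $A$ and $B$, and $L$ is tripartite separable.

\smallskip
{\it If $L$ is separable, then $H$ is 3-colourable.} In this case
$\hat L$ is a sum of nonzero terms $P[a\ot b\ot c]$, with
$a,b\in\C^d\ot\C^2$ and $c\in\C^2$. By Lemma 7(b),
$\tr(I\ot W_I)\hat L=0$. By Lemma 7(a), each term contributes a
nonnegative amount to this trace. So each contributes zero, and the
reduced states of $a$ and $b$ on their qubits are pure. Therefore
$a=a'\ot a''$ and $b=b'\ot b''$, with $a',b'\in\C^d$.

Now multiply $\hat L$ by $I\ot W_{-Z}$ and trace out the three qubits.
By Lemma 7(a), each term gives a nonnegative multiple of $P[a'\ot b']$.
So the result is separable. On the other hand, $I+Z=2|0\ra\la0|$ and
$$\hat J'=4|1\ra\la1|,\qquad
\hat D=\tfrac92|0\ra\la0|+2|1\ra\la1|.$$
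By Lemma 7(b) the result is
$9\sum_s(\sigma_s+\frac\delta2I)=9(\sigma+\delta I)$. Lemma 6 now shows
that $H$ is 3-colourable. $\Box$

\medskip
Together with the remark in section 2, this gives:

\head{Corollary 2} Unless P${}={}$NP, no condition that can be checked
in polynomial time is sufficient and necessary for tripartite
separability of weighted nearest point graphs. This is so even among the
states which are separable across all three cuts.

\medskip
We turn to simple graphs. The next lemma makes a bipartite laplacian
from $\sigma$. Its first step is the usual double cover of a signed
graph.

\head{Lemma 8} From $H$ one can construct in polynomial time a weighted
graph $G$ on a $(d+1)\times(2d+1)$ grid such that $\rho(G)$ is separable
if and only if $H$ is 3-colourable. The graph $G$ satisfies the degree
condition and has polynomially bounded integer weights.

\head{Proof.} Let $\sigma^-$ be obtained from $\sigma$ by replacing each
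off-diagonal entry by minus its modulus. It is the conjugate of
$\sigma(1/2)$ by ${\rm diag}((-1)^i)\ot I$, so it is separable by Lemma
5. Each row of $\sigma^-$, and of its partial transpose, has at most one
nonzero off-diagonal entry, of modulus at most 1. So both matrices have
nonnegative row sums. Put
$$\mu=\tfrac12\sigma^-\ot(I+X)+\tfrac12\sigma\ot(I-X),$$
and give the new qubit to the second party. Then $\mu$ is separable if
and only if $\sigma$ is. By Lemmas 5 and 6, this happens if and only if
$H$ is 3-colourable. The off-diagonal entries of $\mu$ are nonpositive,
and $\mu$ and $\mu^{T_A}$ have nonnegative row sums.

Add one index $*$ to each party, and define
$V_\pm a=a\pm(\sum_ia_i)|*\ra$ for each of them. Put
$$L=\tfrac12(V_+\ot V_-)\mu(V_+\ot V_-)^T
+\tfrac12(V_-\ot V_+)\mu(V_-\ot V_+)^T.$$
This is a sum of local images of $\mu$, and deleting the indices $*$
recovers $\mu$. So $L$ is separable if and only if $\mu$ is. Since
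$V_-^Te=0$ and $V_\pm$ are real, $Le=L^{T_A}e=0$.

An entry of $L$ with an odd number of stars among its four indices
cancels between the two terms. Up to symmetry, the other new
off-diagonal entries are
$$\begin{array}{ll}
L_{ij,**}=-(\mu e)_{ij},&
L_{*j,k*}=-(\mu^{T_A}e)_{kj},\\[2mm]
L_{*j,*l}=\sum_{i,k}\mu_{ij,kl}\quad(j\neq l),\qquad&
L_{i*,k*}=\sum_{j,l}\mu_{ij,kl}\quad(i\neq k).
\end{array}$$
All are nonpositive, so we may take $L(G)=(2/\delta)L$. $\Box$

\head{Lemma 9} Let $G$ be a graph on a grid with two or three sides,
which satisfies the degree condition and has integer weights at most
$w$. Let $\ell=2^r$ be the least power of 2 with $\ell\geq8w$. In time
polynomial in $w$ and the size of the grid, one can construct a simple
graph $G'$ on the grid with $2r$ further sides of length 2, such that:
\begin{itemize}
\item $G'$ satisfies the degree condition, and is a nearest point graph
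if $G$ is;
\item $\rho(G')$ is separable if and only if $\rho(G)$ is. This holds
whether the new qubits are separate parties or are all given to one of
the old parties.
\end{itemize}

\head{Proof.} Identify $\{0,1\}^{2r}$ with the additive group of the
plane $\mathbb F_\ell^2$. Order its $\ell+1$ lines through the origin.
For $0\leq k\leq w$, let $S_k$ be the union of the first $4k$ lines with
the origin removed, so that $|S_k|=4k(\ell-1)$. Join $(x,\xi)$ to
$(y,\eta)$ in $G'$ when $\xi+\eta\in S_{w_{xy}}$.

The degree of $(x,\xi)$ is $4(\ell-1)$ times the degree of $x$.
Transposing a new qubit does not change $G'$, and transposing old
parties commutes with the construction. This proves the first assertion.

The normalized characters $\chi$ of the group form an orthonormal
product basis of the new qubits. In this basis
$L(G')=\sum_\chi L_\chi\ot P[\chi]$, where
$$L_\chi=4(\ell-1)\Delta(G)-\sum_{\{x,y\}}
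\gamma_\chi(w_{xy})\big(|x\ra\la y|+|y\ra\la x|\big)$$
and $\gamma_\chi(k)$ is the sum over $S_k$ of the $\pm1$-valued
character corresponding to $\chi$. The trivial character gives
$L_\chi=4(\ell-1)L(G)$. Projecting onto it is a local map. So it
suffices to show that every other $L_\chi$ is separable.

The sum of a character over a line without the origin is $\ell-1$ if the
character is trivial on that line, and $-1$ otherwise. A nontrivial
character is trivial on at most one line, because two lines span the
plane. Hence $\gamma_\chi(k)$ is $-4k$ or $\ell-4k$ for $k\geq1$, and
$|\gamma_\chi(k)|\leq k(\ell-1)$.

The box of an edge consists of the ends of that edge and of its partial
transposes with respect to single parties. So the degree condition gives
$\sum_{\{x,y\}}w_{xy}\Pi_{xy}\leq4\Delta(G)$. Consequently $L_\chi$ is a
nonnegative diagonal matrix plus a sum of matrices
$$(\ell-1)w_{xy}\big(\Pi_{xy}+z|x\ra\la y|+z|y\ra\la x|\big),
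\qquad -1\leq z\leq1.$$
These are separable by Lemma 1. $\Box$

\head{Theorem 4} Deciding whether $\rho(G)$ is separable is NP-hard for
each of the following classes of simple graphs satisfying the degree
condition:
\begin{itemize}
\item[(a)] graphs on grids with $N$ sides, for any fixed $N\geq2$;
\item[(b)] nearest point graphs on
$m\times m\times3\times2\times\cdots\times2$ grids with $O(\log m)$
sides of length 2.
\end{itemize}

\head{Proof.} For (a) with $N=2$, apply Lemma 9 to the graph of Lemma 8,
and give the new qubits to the second party. For larger $N$, place this
graph in one plane of a grid with $N$ sides and leave the other vertices
isolated. For (b), apply Lemma 9 to the graph of Theorem 3, and keep the
new qubits as separate parties. In both cases $w$ is polynomial in $n$,
so $G'$ has polynomial size. $\Box$

\head{Remark} Theorem 4(a) with $N=2$ answers the question of
\cite{roland,ls,lgs}. Theorem 3 uses weights, and Theorem 4(b) uses
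extra parties. We have not determined the complexity for simple nearest
point graphs with exactly three parties. For those graphs, Theorem 2
shows that the degree condition is not sufficient, and Theorem 1 gives a
local hypothesis under which it is.

\begin{thebibliography}{99}

\bibitem{peres} A. Peres, Separability criterion for density matrices,
Phys. Rev. Lett. {\bf 77} (1996) 1413.

\bibitem{horo} P. Horodecki, Separability criterion and inseparable
mixed states with positive partial transposition, Phys. Lett. A
{\bf 232} (1997) 333.

\bibitem{gurvits} L. Gurvits, Classical deterministic complexity of
Edmonds' problem and quantum entanglement, Proc. 35th ACM Symposium on
Theory of Computing (2003) 10.

\bibitem{gharibian} S. Gharibian, Strong NP-hardness of the quantum
separability problem, Quantum Inf. Comput. {\bf 10} (2010) 343.

\bibitem{yu} N. Yu, Separability of a mixture of Dicke states, Phys.
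Rev. A {\bf 94} (2016) 060101.

\bibitem{tura} J. Tura, A. Aloy, R. Quesada, M. Lewenstein and A.
Sanpera, Separability of diagonal symmetric states: a quadratic conic
optimization problem, Quantum {\bf 2} (2018) 45.

\bibitem{sam1} S. L. Braunstein, S. Ghosh and S. Severini, The laplacian
of a graph as a density matrix: a basic combinatorial approach to
separability of mixed states, Ann. Comb. {\bf 10} (2006) 291.

\bibitem{sam2} S. L. Braunstein, S. Ghosh, T. Mansour, S. Severini and
R. C. Wilson, Some families of density matrices for which separability
is easily tested, Phys. Rev. A {\bf 73} (2006) 012320.

\bibitem{wu} C. W. Wu, Conditions for separability in generalized
Laplacian matrices and diagonally dominant matrices as density matrices,
Phys. Lett. A {\bf 351} (2006) 18.

\bibitem{roland} R. Hildebrand, S. Mancini and S. Severini,
Combinatorial laplacians and positivity under partial transpose, Math.
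Structures Comput. Sci. {\bf 18} (2008) 205.

\bibitem{wang} Z. Wang and Z. Wang, The tripartite separability of
density matrices of graphs, Electron. J. Combin. {\bf 14} (2007) R40;
arXiv:0705.2561. Statement numbers refer to the arXiv version.

\bibitem{xie} C. Xie, H. Zhao and Z. Wang, Separability of density
matrices of graphs for multipartite systems, Electron. J. Combin.
{\bf 20}(4) (2013) P21.

\bibitem{wu2} C. W. Wu, Multipartite separability of Laplacian matrices
of graphs, Electron. J. Combin. {\bf 16} (2009) R61.

\bibitem{zhao} H. Zhao, J.-Y. Zhao and N. Jing, Multipartite
separability of density matrices of graphs, arXiv:1708.00883.

\bibitem{lgs} J. Lockhart, O. G\"uhne and S. Severini, Entanglement
properties of quantum grid states, Phys. Rev. A {\bf 97} (2018) 062340.

\bibitem{ls} J. Lockhart and S. Severini, Combinatorial entanglement,
arXiv:1605.03564.

\bibitem{malavolta} G. Malavolta, Quantum separability in polynomial
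time, arXiv:2607.23773.

\bibitem{upb} C. H. Bennett, D. P. DiVincenzo, T. Mor, P. W. Shor, J. A.
Smolin and B. M. Terhal, Unextendible product bases and bound
entanglement, Phys. Rev. Lett. {\bf 82} (1999) 5385.

\bibitem{gj} M. R. Garey and D. S. Johnson, Computers and
Intractability, Freeman, San Francisco, 1979.

\bibitem{nagy} M. E.-Nagy, M. Laurent and A. Varvitsiotis, Complexity of
the positive semidefinite matrix completion problem with a rank
constraint, arXiv:1203.6602.

\end{thebibliography}

\end{document}
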